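\documentclass[10pt, leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\swapnumbers
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Miniremark}[Lemma]{}
\newtheorem{Definition}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\DeclareMathOperator{\restrict}{\llcorner}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Der}{D}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\hd}{hd}
\newcommand{\Real}[1]{\mathbf{R}^{#1}}
\newcommand{\Haus}[1]{\mathscr{H}^{#1}}
\newcommand{\Leb}[1]{\mathscr{L}^{#1}}
\newcommand{\Sph}{\mathbf{S}^{m}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Gr}{\mathbf{G}}

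\title{Sharp stability of Almgren's geometric inequality for singular varieties in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A non-empty closed subset of $\Real{n}$ whose $m$ dimensional mean curvature is at most $m$ in the viscosity sense has at least the area of the unit $m$ sphere. We prove the optimal quantitative form of this inequality. If the area exceeds that of the sphere by a factor $1+\delta<2$, then the Hausdorff distance of the set from a round unit sphere is at most $C\delta^{1/2}$ for $m\leq 3$, $C(\delta\log(e/\delta))^{1/2}$ for $m=4$, and $C\delta^{2/m}$ for $m\geq 5$. The constant does not depend on $n$. These rates are optimal in every codimension larger than one, already for smooth submanifolds, and we also determine the optimal rates in codimension one. For small $\delta$ the set agrees with a $\mathcal{C}^{1,1}$ sphere of bounded curvature outside a set of area $C\delta$. We also prove that every variety of bounded mean curvature in the viscosity sense satisfies a lower density bound, and is rectifiable of class $2$ if its area is locally finite.
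\end{abstract}

\paragraph{\small MSC-classes 2020.}{\small 49Q20, 49Q15, 53A07, 53C24, 35D40.}

\section{Introduction}

\paragraph*{General setting.} Throughout, $1\leq m<n$ are integers. The objects of study are the sets introduced by White in \cite[2.1]{White}.

\begin{Definition}\label{def}
Let $\Omega\subseteq\Real{n}$ be open, let $\Gamma$ be relatively closed in $\Omega$ and let $h\geq0$. A \emph{test function at} $x\in\Gamma$ is a function $f$ of class $2$ near $x$ whose restriction to $\Gamma$ has a local maximum at $x$. The set $\Gamma$ is an \emph{$(m,h)$ subset of $\Omega$} if all test functions at all $x\in\Gamma$ satisfy\footnote{By \cite[8.1]{White} it is enough to require this when $\nabla f(x)\neq0$, as is done in \cite{San}.}
\[
\trace_m\Der^2f(x)\leq h|\nabla f(x)|.
\]
Here $\trace_m$ denotes the sum of the $m$ smallest eigenvalues.
\end{Definition}

Properly embedded submanifolds with mean curvature vector of length at most $h$ are examples. So are supports of varifolds with the same bound, and the sets where the area of a sequence of such varifolds blows up; see \cite[2.6, 2.8]{White}. If $h>0$ a dilation reduces matters to $h=m$, and we state global results in this normalization. We write $x=(x',x'')\in\Real{m+1}\times\Real{n-m-1}$, identify $\Sph$ with $\Sph\times\{0\}$ and put $\sigma_m=\Haus{m}(\Sph)$. A \emph{unit sphere} is an image of $\Sph$ under an isometry of $\Real{n}$.

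The following theorem was proved by Almgren \cite{Alm} for varifolds and by Santilli \cite[4.2]{San} for $(m,h)$ sets.

\begin{Theorem}[Almgren, Santilli]\label{known}
Every non-empty compact $(m,m)$ subset $\Gamma$ of $\Real{n}$ satisfies $\Haus{m}(\Gamma)\geq\sigma_m$. If equality holds and $\Gamma=\spt(\Haus{m}\restrict\Gamma)$, then $\Gamma$ is a unit sphere.
\end{Theorem}

We determine how far $\Gamma$ can be from a unit sphere when equality almost holds. For $p\in\{1,2\}$ let $\omega_p(0)=0$ and, for $0<\delta\leq1$,
\[
\omega_p(\delta)=
\begin{cases}
\delta^{1/p}&\text{if $m<2p$,}\\
\big(\delta\log(e/\delta)\big)^{1/p}&\text{if $m=2p$,}\\
\delta^{2/m}&\text{if $m>2p$.}
\end{cases}
\]
The Hausdorff distance is denoted by $\hd$.

\begin{Theorem}[Sharp stability]\label{main}
There is a constant $C$, depending only on $m$, with the following property. Suppose $\Gamma$ is a non-empty $(m,m)$ subset of $\Real{n}$ and
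\[
\Haus{m}(\Gamma)=(1+\delta)\sigma_m,\qquad \delta<1.
\]
Then $\Gamma$ is compact, $\delta\geq0$ and, after an isometry of $\Real{n}$,
\[
\hd(\Gamma,\Sph)\leq C\omega_2(\delta),\qquad
\sup_{x\in\Gamma}\big||x'|-1\big|\leq C\omega_1(\delta).
\]
If $n=m+1$, then $\hd(\Gamma,\Sph)\leq C\omega_1(\delta)$.
\end{Theorem}

We call $\delta$ the \emph{deficit} of $\Gamma$. The case $\delta=0$ is the rigidity statement in \ref{known}, without the hypothesis on the support. Two distant unit spheres show that $\delta<1$ cannot be relaxed. The rates cannot be improved either.

\begin{Theorem}[Optimality]\label{optimal}
Let $p=1$ if $n=m+1$ and $p=2$ if $n\geq m+2$. There are $c=c(m)>0$ and smooth embedded $m$ spheres $\Sigma_j\subseteq\Real{n}$, with mean curvature vectors of length at most $m$ and positive deficits $\delta_j\to0$, such that $\hd(\Sigma_j,S)\geq c\,\omega_p(\delta_j)$ for every unit sphere $S$.
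\end{Theorem}

The closest earlier work is that of Krummel and Maggi \cite{KM}, who treat smooth boundaries in codimension one under the weaker, one-sided bound $H\leq m$. They control linearly in $\delta$ the volume of the symmetric difference with a ball and the radius of an enclosing ball. For $\mathcal{C}^1$ small graphs over the sphere they obtain the Hausdorff rates $\delta$, $\delta\log(1/\delta)$ and $\delta^{1/(m-1)}$ for $m=1$, $m=2$ and $m\geq3$. Under our two-sided bound the last exponent improves to $2/m$. For $m=2$ the Willmore energy is at most $4\pi(1+\delta)$, so the rate $\delta^{1/2}$ for smooth surfaces and integral varifolds can be deduced from the rigidity estimates of De Lellis and M\"uller \cite{DM}, Lamm and Sch\"atzle \cite{LS}, and Bi and Zhou \cite{BZ}. To our knowledge \ref{main} is new even for smooth submanifolds when $m\geq3$ and $n\geq m+2$, and no stability estimate was known for $(m,h)$ sets. The stability theorem in higher codimension of \cite{BDF} concerns a different quantity, the isoperimetric deficit. The recent results on sharp isoperimetric and Sobolev constants in \cite{CM,Lyt,OAI,San26,Tsi} concern submanifolds, varifolds and currents, rather than $(m,h)$ sets.

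An $(m,h)$ set comes with no formula of integration by parts. Moreover, an arbitrarily small deficit does not make it a manifold (see \ref{not manifold}), so no regularity theorem of Allard type is available here. The next result is our substitute.

\begin{Theorem}[Structure]\label{structure}
There are positive constants $\delta_0$ and $C$, depending only on $m$, such that if $\delta\leq\delta_0$ in \ref{main}, then, after the same isometry, there is a map $w=(u,v):\Sph\to\Real{}\times\Real{n-m-1}$ of class $\mathcal{C}^{1,1}$ for which $\Sigma=\{((1+u(\theta))\theta,v(\theta)):\theta\in\Sph\}$ satisfies
\[
\|w\|_{W^{2,\infty}}\leq C,\qquad
\Haus{m}(\Gamma\setminus\Sigma)+\Haus{m}(\Sigma\setminus\Gamma)+\|w\|^2_{W^{2,2}}\leq C\delta.
\]
\end{Theorem}

The same tools have a local consequence. Let $\Gamma^{(m)}$ be the set of $a\in\Gamma$ for which the convex set $\{v:\dist(a+v,\Gamma)=|v|\}$ has dimension $n-m$. The curvature formulas of \cite{San} only see this stratum. We show that it has full measure.

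\begin{Theorem}[Density and rectifiability]\label{rect}
Let $\Gamma$ be an $(m,h)$ subset of $\Omega$.
\begin{enumerate}
\item[(1)] If $a\in\Gamma$, $\B(a,r)\subseteq\Omega$ and $hr\leq m$, then $\Haus{m}(\Gamma\cap\B(a,r))\geq c\,r^m$, where $c>0$ depends only on $m$.
\item[(2)] If compact subsets of $\Gamma$ have finite $\Haus{m}$ measure, then $\Haus{m}(\Gamma\setminus\Gamma^{(m)})=0$, and countably many $m$ dimensional submanifolds of class $2$ cover $\Haus{m}$ almost all of $\Gamma$.
\end{enumerate}
\end{Theorem}

For supports of varifolds with bounded mean curvature and a lower density bound, (2) is due to Santilli \cite{San2}, whose argument needs one-sided flatness at almost every point as an input.

We outline the proof of \ref{main}. A separation argument assigns a mean curvature vector to every point of $\Gamma$. With it we carry out Almgren's Gauss map argument on the contact set, as in \cite{San}, where this approach is credited to unpublished notes of Menne. A Gaussian weight, as in Brendle's work \cite{Bre}, removes the dependence on $n$. It follows that, outside a set of area $C\delta$, the supporting directions at a point fill most of a half-space of dimension $n-m$. The central observation is that this condition of first order forces an estimate of second order between any two such points. These points therefore lie on a $\mathcal{C}^{1,1}$ sphere $\Sigma$, and they fill $\Sigma$ up to area $C\delta$. On $\Sigma$ we can integrate by parts, and we expand in spherical harmonics in the manner of Fuglede \cite{Fug}. A maximum principle for sets of small measure transfers the resulting bounds back to $\Gamma$. The plan of passing to a $\mathcal{C}^{1,1}$ surface with an error linear in $\delta$ appears in \cite{KM}, where the surface is the boundary of a solution of an obstacle problem.

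The equality case of \ref{known} in codimension one is used once, in the compactness argument \ref{qualitative}. Because of that argument the constants in \ref{main} and \ref{structure} are not explicit.

\section{Preliminaries}

Our notation follows \cite{Fed}. Thus $\U(a,r)$ and $\B(a,r)$ are open and closed balls, $\bullet$ is the inner product, $\Gr(n,m)$ is the Grassmann manifold, $T_\natural$ is the orthogonal projection onto $T$, and $\boldsymbol{\alpha}(k)$ is the volume of the unit ball of $\Real{k}$. \emph{The letters $c$ and $C$ denote positive constants that depend only on $m$} and may change from line to line. The function $\trace_m$ is superadditive and positively homogeneous, because it is the minimum of the traces over $m$ planes. For subspaces $S$ and $T$ of equal dimension the operator norms satisfy (see \cite[8.9]{All})
\begin{equation}\label{planes}
\|S_\natural-T_\natural\|=\|S_\natural\circ T^\perp_\natural\|=\|T^\perp_\natural\circ S_\natural\|.
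\end{equation}

\subsection*{Sets of small measure}

The choice of the covering in the next proof is in the spirit of Cartan's lemma in potential theory.

\begin{Lemma}\label{potential}
If $Z\subseteq\Real{n}$ is compact, $\rho>0$ and $\Haus{m}(Z)<\rho^m$, then there is a smooth function $\psi$ on $\Real{n}$ with $|\nabla\psi|\leq C\rho$ everywhere and $\trace_m\Der^2\psi\geq1$ on $Z$.
\end{Lemma}

\begin{proof}
With $\varrho=C\rho$, the set $Z$ has a finite covering by balls $B_i=\B(x_i,r_i)$ with $r_i>0$ and $\sum r_i^m\leq\varrho^m$. Take such a covering with the least number of balls. Then
\begin{equation}\label{frostman}
\sum_{B_i\subseteq\B(x,t)}r_i^m\leq\min\{t,\varrho\}^m\quad\text{for $x\in\Real{n}$ and $t>0$.}
\end{equation}
Indeed, if the sum exceeded $t^m$ it would have at least two terms, and we could replace the corresponding balls by $\B(x,t)$.

Let $q_i(x)=r_i^2+|x-x_i|^2$ and choose $\psi_i$ with $\nabla\psi_i(x)=r_i^mq_i(x)^{-m/2}(x-x_i)$. The Hessian of $\psi_i$ has the eigenvalue $r_i^mq_i^{-m/2}(1-m|x-x_i|^2/q_i)$ once and the eigenvalue $r_i^mq_i^{-m/2}$ a further $n-1$ times. Hence
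\[
\trace_m\Der^2\psi_i=m\,r_i^{m+2}q_i^{-m/2-1},
\]
which is positive everywhere and at least $2^{-m/2-1}$ on $B_i$. Fix $x$ and put $d_i=r_i+|x-x_i|$. Then $|\nabla\psi_i(x)|\leq Cr_i^md_i^{1-m}$. If $m\geq2$, \eqref{frostman} gives
\[
\sum_ir_i^md_i^{1-m}=(m-1)\int_0^\infty t^{-m}\sum_{d_i\leq t}r_i^m\,dt\leq m\varrho,
\]
and the same bound is obvious if $m=1$. We take $\psi=2^{m/2+1}\sum_i\psi_i$.
\end{proof}

\begin{proof}[Proof of \ref{rect}\,(1)]
Let $Z=\Gamma\cap\B(a,r)$, suppose $\Haus{m}(Z)<\rho^m$ and take $\psi$ from \ref{potential}. Let $b$ maximize $f(x)=\psi(x)-|x-a|^2/(4m)$ on $Z$. From $f(b)\geq f(a)$ we get $|b-a|\leq C\rho$, and so $|\nabla f(b)|\leq C\rho$. If $\rho\leq cr$ with $c$ small, then $f$ is a test function at $b$ and
\[
\trace_m\Der^2f(b)\geq\tfrac12>Ch\rho\geq h|\nabla f(b)|,
\]
which is impossible.
\end{proof}

The next lemma is an analogue of the maximum principle in domains of small volume; compare \cite{BNV}.

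\begin{Lemma}\label{small}
Let $\Gamma$ be a non-empty compact $(m,m)$ subset of $\Real{n}$ and let $\phi$ be of class $2$ near $\Gamma$, with $|\nabla\phi|\leq1$ and $\|\Der^2\phi\|\leq2$ on $\Gamma$. If $0<\rho\leq c$ and $\Haus{m}(\Gamma\cap\{\phi>0\})<\rho^m$, then $\phi\leq C\rho^2$ on $\Gamma$.
\end{Lemma}

\begin{proof}
Take $\psi$ from \ref{potential} for $Z=\Gamma\cap\{\phi\geq\rho^2\}$. Let $a$ maximize $\phi$ on $\Gamma$ and let $b$ maximize on $\Gamma$ the function
\[
f(x)=\phi(x)+10m\big(\psi(x)-\psi(a)-|x-a|^2/(4m)\big).
\]
Since $f(b)\geq\phi(a)\geq\phi(b)$, the bracket is non-negative at $b$. Therefore $|b-a|\leq C\rho$, $\phi(a)\leq\phi(b)+C\rho^2$ and $|\nabla f(b)|\leq1+C\rho\leq2$. If $b$ belonged to $Z$ we would have $\trace_m\Der^2f(b)\geq-2m+5m>m|\nabla f(b)|$. Thus $\phi(b)<\rho^2$.
\end{proof}

\subsection*{A barrier of Hopf type}

We now show that an $(m,m)$ set which is confined to a wedge continues along the edge of the wedge. The barrier is Hopf's, with a convex term in the normal directions; see \cite{Sav} for related test functions in higher codimension.

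\begin{Lemma}\label{hopf}
There is $r_0=r_0(m)\in(0,1/8]$ with the following property. Suppose $\Gamma$ is an $(m,m)$ subset of $\Real{n}$, $a\in\Gamma$, $T\in\Gr(n,m)$, $\tau\in T$, $0<r=|\tau|\leq r_0$, $0\leq\beta\leq r_0r$, $\nu\in\B(0,1)$ and
\[
|T^\perp_\natural(x-a)|\leq\beta-2\nu\bullet(x-a)\quad\text{for $x\in\Gamma\cap\B(a,4r)$.}
\]
Then there is $b\in\Gamma$ with
\[
|T_\natural(b-a)-\tau|\leq r/4,\qquad|T^\perp_\natural(b-a)|\leq\min\{C(\beta+r^2),\,r/8\}.
\]
\end{Lemma}

\begin{proof}
Assume $a=0$. Fix a smooth non-increasing function $\varphi$ on $[0,\infty)$, constant near $0$, with $\varphi(t)=t^{-m}-2^{-m}$ for $t\geq1/4$. Put $t(x)=|T_\natural x-\tau|/r$, $2\Lambda=m(m+1)4^{m+2}$, $\lambda=2^{m+3}(\beta+r^2)$ and
\[
f(x)=\lambda\big(\varphi(t(x))+\Lambda r^{-2}|T_\natural^\perp x|^2\big)+2\nu\bullet x-\beta.
\]
Note that $\lambda\leq Cr_0r$. If $r_0$ is small, then
\[
f(x)\leq\lambda\varphi(t(x))-\tfrac12|T^\perp_\natural x|\quad\text{for $x\in\Gamma\cap\B(0,4r)$},
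\]
while $f(0)\geq\lambda/2-\beta>0$. Hence a maximum point $b$ of $f$ on $\Gamma\cap\B(0,4r)$ satisfies $t(b)<2$ and $|T^\perp_\natural b|\leq C\lambda\leq r/8$. In particular $|b|<4r$, so $f$ is a test function at $b$, and $|\nabla f(b)|\leq2+C\lambda/r\leq3$.

Suppose $t=t(b)\geq1/4$. The eigenvalues of $r^2\lambda^{-1}\Der^2f(b)$ are, in increasing order, $-mt^{-m-2}$ ($m-1$ times), $m(m+1)t^{-m-2}$ (once) and $2\Lambda$. So
\[
\trace_m\Der^2f(b)=2m\lambda r^{-2}t^{-m-2}\geq4m>m|\nabla f(b)|.
\]
This contradiction shows that $t(b)<1/4$.
\end{proof}

\begin{Corollary}\label{two sided}
If $\Gamma$ is a non-empty $(m,m)$ subset of $\Real{n}$, $S$ is a unit sphere and $\dist(x,S)\leq\eta$ for all $x\in\Gamma$, then $\hd(\Gamma,S)\leq C\eta$.
\end{Corollary}

\begin{proof}
We may assume $0<\eta\leq c$. Let $\xi$ be the nearest point projection onto $S$ and let $r=4\eta/r_0$. Given $y\in S$, choose $a\in\Gamma$ minimizing the geodesic distance $d$ from $\xi(a)$ to $y$. It suffices to prove $d<r$, so suppose $d\geq r$.

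Let $T=\Tan(S,\xi(a))$. For $x\in\Gamma\cap\B(a,4r)$ we have
\[
|T^\perp_\natural(x-a)|\leq2\eta+\tfrac12|\xi(x)-\xi(a)|^2\leq2\eta+18r^2\leq r_0r.
\]
Let $\tau\in T$ have length $r$ and point along a shortest geodesic to $y$, and let $z$ be the point at distance $r$ from $\xi(a)$ on this geodesic. By \ref{hopf} with $\nu=0$ there is $b\in\Gamma$ with $|b-a-\tau|\leq3r/8$. Then $|\xi(b)-z|\leq3r/8+2\eta+r^2/2\leq r/2$, so the geodesic distance from $\xi(b)$ to $z$ is less than $r$. This contradicts the choice of $a$.
\end{proof}

\section{Coarea inequality for the contact set}

The inequality in \ref{def} can be linearized at each point.

\begin{Lemma}\label{vector}
If $\Gamma$ is an $(m,h)$ subset of $\Omega$ and $x\in\Gamma$, then there is $\mathbf{g}(x)\in\B(0,h)$ such that $\trace_m\Der^2f(x)\leq\mathbf{g}(x)\bullet\nabla f(x)$ for every test function $f$ at $x$.
\end{Lemma}

\begin{proof}
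The pairs $(\nabla f(x),s)$, where $f$ is a test function at $x$ and $s\leq\trace_m\Der^2f(x)$, form a convex cone in $\Real{n}\times\Real{}$. It does not meet the open convex cone $\{(z,s):s>h|z|\}$. So some linear functional is non-positive on the first cone and positive on the second. As it is positive at $(0,1)$, we may write it as $s-\mathbf{g}(x)\bullet z$. Positivity on the second cone gives $|\mathbf{g}(x)|\leq h$.
\end{proof}

We fix one such vector for each $x$. Measurability of $\mathbf{g}$ will not be needed. The next theorem is a variant of the coarea formula in \cite{San}, and we prove it directly.

\begin{Theorem}\label{coarea}
Suppose $\Gamma$ is an $(m,h)$ subset of $\Omega$, $A\subseteq\Gamma$ is non-empty and compact, $\Haus{m}(A)<\infty$, $t\in\{0,1\}$, $W\subseteq\Real{n}$ is open and $\phi\geq0$ is a Borel function on $W$. Define
\[
s(z)=\max_{x\in A}\big(z\bullet x-t|x|^2/2\big),\qquad W(x)=W\cap\{z:s(z)=z\bullet x-t|x|^2/2\},
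\]
and assume that $A$ is a neighbourhood of $x$ in $\Gamma$ whenever $x\in A$ and $W(x)\neq\varnothing$.

Then there are a Borel set $R\subseteq A$, planes $T(x)\in\Gr(n,m)$ for $x\in R$, and an $\Haus{m}$ measurable function $\gamma\geq0$ on $R$ such that
\[
\int_W\phi\,d\Leb{n}=\int_R\gamma\,d\Haus{m}
\]
and, for $x\in R$, we have $W(x)\subseteq tx+T(x)^\perp$ and
\[
\gamma(x)\leq\int_{W(x)}\phi(z)\Big(t+\frac{\mathbf{g}(x)\bullet(z-tx)}{m}\Big)_+^m\,d\Haus{n-m}z.
\]
\end{Theorem}

\begin{proof}
The function $s$ is convex. Where it is differentiable, the maximum is attained only at $X(z)=\nabla s(z)$. By Alexandrov's theorem \cite[14.25]{Vil}, at almost every $z$ the function $s$ has a Taylor expansion of order two and $X$ is differentiable relative to its domain, with $\Der X(z)=\Der^2s(z)\geq0$. By \cite[3.1.8]{Fed}, almost all of $W$ is a disjoint union of compact sets $W_j$ of such points on each of which $X$ is Lipschitzian.

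Let $z\in W_j$, $x=X(z)$, $\epsilon>0$ and $B=\Der X(z)+\epsilon\mathbf{1}$. For $y\in A$ near $x$ and $\zeta=B^{-1}(y-x)$,
\[
(z+\zeta)\bullet y-t|y|^2/2\leq s(z+\zeta)\leq s(z)+x\bullet\zeta+\tfrac12B\zeta\bullet\zeta.
\]
This says that $f(y)=z\bullet y-t|y|^2/2+\frac12B^{-1}(y-x)\bullet(y-x)$ is a test function at $x$. Apply \ref{vector} and let $\epsilon\to0$. The $m$ largest eigenvalues $\lambda_1,\dots,\lambda_m$ of $\Der X(z)$ are then positive and satisfy $\sum\lambda_i^{-1}\leq mt+\mathbf{g}(x)\bullet(z-tx)$. Since $J_mX(z)=\|\bigwedge_m\Der X(z)\|=\lambda_1\cdots\lambda_m$, we obtain
\begin{equation}\label{jacobian}
\frac1{J_mX(z)}\leq\Big(t+\frac{\mathbf{g}(x)\bullet(z-tx)}m\Big)_+^m.
\end{equation}

Split $A$ into a rectifiable and a purely unrectifiable part. Discarding a null set from the former, we get a Borel set $R$ such that each $x\in R$ is a density point of $A\cap M$ in some $m$ dimensional submanifold $M$ of class $1$. Let $T(x)=\Tan(M,x)$. Then $T(x)\subseteq\Tan(A,x)$, and the first order condition for a maximum gives $W(x)\subseteq tx+T(x)^\perp$.

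We check that $Y=W_j\cap X^{-1}(A\setminus R)$ is $\Leb{n}$ null. Let $P$ be a coordinate $m$ plane and $q\in P^\perp$. The image of $Y\cap(q+P)$ under $X$ is a rectifiable subset of $A\setminus R$, hence $\Haus{m}$ null. By the area formula and Fubini's theorem, $\Der X(z)|P$ fails to be injective for almost all $z\in Y$. This holds for every $P$, so $\Der X$ has rank less than $m$ almost everywhere on $Y$. By \eqref{jacobian}, $Y$ is null.

The coarea formula \cite[3.2.22]{Fed}, applied to $X:W_j\cap X^{-1}(R)\to R$, now gives the conclusion with
\[
\gamma(x)=\sum_j\int_{W_j\cap X^{-1}\{x\}}\frac{\phi}{J_mX}\,d\Haus{n-m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \ref{rect}\,(2)]
Let $\Gamma^*$ be the set of $x\in\Gamma$ where $\{v:\dist(x+v,\Gamma)=|v|\}$ has dimension at least $n-m$. We use \cite[4.12]{MS}, which holds for arbitrary closed sets: $\Gamma^*$ is a Borel set, it differs from $\Gamma^{(m)}$ by an $\Haus{m}$ null set, and it is $\Haus{m}$ almost covered by countably many $m$ dimensional submanifolds of class $2$.

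Let $a\in\Gamma$ and $\B(a,3r)\subseteq\Omega$. Apply \ref{coarea} with $A=\Gamma\cap\B(a,3r)$, $t=1$, $W=\U(a,r)$ and $\phi=1$. If $z\in W(x)$, then $x$ is a point of $\Gamma$ nearest to $z$, so $|z-x|<r$ and $|x-a|<2r$. Hence $\gamma$ vanishes outside $\Gamma^*\cap\B(a,2r)$, and
\[
\boldsymbol{\alpha}(n)r^n\leq\boldsymbol{\alpha}(n-m)r^{n-m}(1+hr/m)^m\,\Haus{m}(\Gamma^*\cap\B(a,2r)).
\]
So $\Haus{m}\restrict\Gamma^*$ has positive lower $m$ density at every point of $\Gamma$. Its density vanishes $\Haus{m}$ almost everywhere on $\Gamma\setminus\Gamma^*$ by \cite[2.10.19(4)]{Fed}. Therefore $\Haus{m}(\Gamma\setminus\Gamma^*)=0$.
\end{proof}

\section{The regular part of the contact set}

In this section $\Gamma$ is a non-empty $(m,m)$ subset of $\Real{n}$ with $\Haus{m}(\Gamma)=(1+\delta)\sigma_m<\infty$. It is compact by \ref{rect}\,(1).

\begin{Definition}\label{good}
For $0<\epsilon\leq1/10$ let $E_\epsilon$ be the compact set of all $a\in\Gamma$ for which there are $T\in\Gr(n,m)$ and a unit vector $\nu\in T^\perp$ with
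\[
\nu\bullet(a-x)\geq(\cos\epsilon)\,|T^\perp_\natural(a-x)|\quad\text{for every $x\in\Gamma$.}
\]
In other words, $T^\perp_\natural(a-x)$ is zero or makes an angle at most $\epsilon$ with $\nu$.
\end{Definition}

\begin{Lemma}\label{bad}
We have $\delta\geq0$ and $\Haus{m}(\Gamma\setminus E_\epsilon)\leq C\epsilon^{-m-1}\delta$.
\end{Lemma}

\begin{proof}
Apply \ref{coarea} with $A=\Gamma$, $t=0$, $W=\Real{n}$ and $\phi(z)=(2\pi)^{-n/2}e^{-|z|^2/2}$, so that $\int_R\gamma\,d\Haus{m}=1$. Let $a\in R$ and $T=T(a)$. Choose a unit vector $\nu\in T^\perp$ of which $T^\perp_\natural\mathbf{g}(a)$ is a non-negative multiple. Since $|\mathbf{g}(a)|\leq m$,
\[
\gamma(a)\leq\int_{W(a)}(\nu\bullet z)_+^m\phi(z)\,d\Haus{n-m}z.
\]
The same integral over all of $T^\perp$ equals $(2\pi)^{-(m+1)/2}\int_0^\infty r^me^{-r^2/2}\,dr=1/\sigma_m$. Thus $\sigma_m\gamma\leq1$.

If $a\notin E_\epsilon$, there is $x\in\Gamma$ such that $y=T^\perp_\natural(a-x)$ is non-zero and makes an angle larger than $\epsilon$ with $\nu$. Every $z\in W(a)$ satisfies $z\bullet y\geq0$. If $y$ is a negative multiple of $\nu$, then $\gamma(a)=0$. Otherwise we use polar coordinates in the plane spanned by $\nu$ and $y$. The wedge $\{z\bullet y<0<z\bullet\nu\}$ carries at least the fraction $\int_0^\epsilon\sin^m/\int_0^\pi\sin^m\geq c\epsilon^{m+1}$ of the integral over $T^\perp$. In both cases $\sigma_m\gamma(a)\leq1-c\epsilon^{m+1}$. Integrating over $R$,
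\[
\sigma_m\leq\Haus{m}(\Gamma)-c\epsilon^{m+1}\Haus{m}(\Gamma\setminus E_\epsilon).\qedhere
\]
\end{proof}

\begin{Miniremark}\label{setting}
From now on $\delta<1$. Then $\Gamma$ is connected, since each part of a splitting into two disjoint non-empty compact sets would be an $(m,m)$ set of measure at least $\sigma_m$. Together with \ref{rect}\,(1) this gives $\diam\Gamma\leq C$.

Let $E=E_{1/10}$. By \ref{bad} and \ref{rect}\,(1), if $\delta\leq c$ then
\begin{equation}\label{dense}
\Haus{m}(\Gamma\setminus E)\leq C\delta,\qquad\hd(E,\Gamma)\leq C\delta^{1/m}.
\end{equation}
For $a\in E$ fix $T_a$ and $\nu_a$ as in \ref{good}, and let $P_a$ and $N_a$ be the orthogonal projections onto $T_a$ and $T_a^\perp$. As $\cos(1/10)>1/2$, Lemma \ref{hopf} applies with $\beta=0$. So for $a\in E$ and $\tau\in T_a$ with $|\tau|\leq r_0$ there is $b\in\Gamma$ such that
\begin{equation}\label{fill}
|P_a(b-a)-\tau|\leq|\tau|/4,\qquad|N_a(b-a)|\leq\min\{C|\tau|^2,\,|\tau|/8\}.
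\end{equation}
\end{Miniremark}

\begin{Lemma}\label{whitney}
If $a,x\in E$, then
\[
|N_a(x-a)|\leq C|x-a|^2,\qquad\|P_x-P_a\|\leq C|x-a|.
\]
If moreover $|x-a|\leq c$, then the angle between $\nu_a$ and $\nu_x$ is at most $3/10$.
\end{Lemma}

\begin{proof}
We may assume that $t=|x-a|\leq c$. Let $k=|N_a(x-a)|\leq t$. If $e\in T_a^\perp$ and $|e|\leq1$, then $y=2\nu_a+e$ satisfies $y\bullet(b-a)\leq0$, and hence $y\bullet(b-x)\leq3k$, for all $b\in\Gamma$. Use \eqref{fill} at $x$, with $\tau$ of length $r$ in the direction of $P_xy$. This gives
\[
\tfrac34r|P_xy|\leq3k+Cr^2\quad\text{for $0<r\leq r_0$,}
\]
so $|P_xy|\leq C\sqrt k$. Subtracting the case $e=0$ we find $|P_xe|\leq C\sqrt k$. By \eqref{planes},
\begin{equation}\label{tilt}
\|P_x-P_a\|\leq C\sqrt k.
\end{equation}

Next, there is $b\in\Gamma$ with $|N_a(a-b)|>r_0^2/2$. If not, fix $\tau\in T_a$ of length $r_0$ and apply \ref{hopf}, with $T=T_a$, $\nu=0$ and $\beta=r_0^2$, at a point of $\Gamma$ where $z\mapsto\tau\bullet z$ is largest. We would obtain a point of $\Gamma$ where this function is larger still.

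By \eqref{tilt} and the bound on the diameter, $N_a(a-b)$ and $N_x(x-b)$ differ by at most $C\sqrt t$. So the angle between them is at most $1/10$ if $c$ is small, and the angle between $\nu_a$ and $\nu_x$ is at most $3/10$. Consequently $N_x(x-a)$ is zero or makes an angle at most $4/10$ with $\nu_a$. Thus $\nu_a\bullet N_x(a-x)\leq0$ and
\[
k/2\leq\nu_a\bullet(a-x)\leq P_x\nu_a\bullet(a-x)\leq C\sqrt k\,t.
\]
Hence $k\leq Ct^2$, and \eqref{tilt} completes the proof.
\end{proof}

So $E$ is locally part of a graph. The holes of this graph are paid for by the area of $\Gamma\setminus E$.

\begin{Lemma}\label{holes}
If $a\in E$, $0<r\leq c$ and $D=\{P_a(x-a):x\in E\cap\B(a,8r)\}$, then
\[
\Haus{m}\big((T_a\cap\B(0,r))\setminus D\big)\leq C\delta.
\]
\end{Lemma}

\begin{proof}
Assume $a=0$. The set $D$ is compact and contains $0$. Let $y\in(T_a\cap\B(0,r))\setminus D$ and $d=\dist(y,D)\leq r$, and choose $x\in E\cap\B(0,8r)$ with $|y-P_ax|=d$. By \ref{whitney} we have $|x|\leq2r+Cr^2\leq3r$, and $\tau=P_x(y-P_ax)$ differs from $y-P_ax$ by at most $Crd\leq d/8$. By \eqref{fill} at $x$ there is $b\in\Gamma$ with $|b-x-(y-P_ax)|\leq d/2$. Thus $|P_ab-y|\leq d/2$ and $|b|\leq5r$.

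The ball $\B(b,d/4)$ lies in $\B(0,8r)$ and projects into $\U(y,d)$, so it does not meet $E$. By \ref{rect}\,(1),
\[
\Haus{m}\big((\Gamma\setminus E)\cap P_a^{-1}(\B(y,d))\big)\geq c\,d^m.
\]
Select disjoint balls $\B(y_i,d_i)$ of this kind such that the balls $\B(y_i,5d_i)$ cover $(T_a\cap\B(0,r))\setminus D$. The measure of this set is then at most $C\sum d_i^m\leq C\Haus{m}(\Gamma\setminus E)\leq C\delta$.
\end{proof}

\begin{Lemma}\label{qualitative}
For every $\eta>0$ there is $\delta_1=\delta_1(m,\eta)>0$ such that, if $\delta\leq\delta_1$, then $\hd(\Gamma,S)\leq\eta$ for some unit sphere $S$.
\end{Lemma}

\begin{proof}
Suppose $\Gamma_j\subseteq\Real{n_j}$ are counterexamples with deficits $\delta_j\to0$. By \ref{bad} there are $\epsilon_j\to0$ such that the set $E_{\epsilon_j}$ of $\Gamma_j$ is non-empty. After an isometry it contains $0$, and the corresponding $T$ and $\nu$ span $\Real{m+1}\times\{0\}$. Then $|x|\leq C$ and $|x''|\leq C\epsilon_j$ on $\Gamma_j$. Pass to a subsequence along which the images of $\Gamma_j$ under $x\mapsto x'$ converge in Hausdorff distance to a compact set $K\subseteq\Real{m+1}$, and the images of $\Haus{m}\restrict\Gamma_j$ converge weakly to a measure $\mu$. The total mass of $\mu$ is $\sigma_m$.

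The set $K$ is an $(m,m)$ subset of $\Real{m+1}$. To see this, let $f$ be a test function at $y\in K$. Subtracting $|\cdot-y|^4$, we may assume that the maximum is strict. Fix $\Lambda>\|\Der^2f(y)\|$. For large $j$ the function $f_j(x)=f(x')+\Lambda|x''|^2$ is a test function for $\Gamma_j$ at a point $x_j$ with $x_j'\to y$. There $\trace_m\Der^2f_j(x_j)=\trace_m\Der^2f(x_j')$, and $|\nabla f_j(x_j)|\to|\nabla f(y)|$. The required inequality follows.

Let $y\in K$. By \eqref{dense} there are points $a_j$ in the set $E$ of $\Gamma_j$ with $a_j'\to y$. For $0<r\leq c$, Lemmas \ref{whitney} and \ref{holes} give
\[
\Haus{m}(\Gamma_j\cap\B(a_j,r+Cr^2))\geq\boldsymbol{\alpha}(m)r^m-C\delta_j.
\]
So $\mu$ has lower $m$ density at least $1$ at each point of $K$, and $\Haus{m}(K)\leq\sigma_m$ by \cite[2.10.19(3)]{Fed}. Also $K=\spt(\Haus{m}\restrict K)$ by \ref{rect}\,(1). By \ref{known}, $K$ is a unit sphere. Since $\hd(\Gamma_j,K\times\{0\})\to0$, we have a contradiction.
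\end{proof}

\section{Sharp stability of Almgren's inequality}

Integrals without a specified domain are taken over $\Sph$ with respect to $\Haus{m}$. The operators $\nabla$ and $\Delta$ applied to functions on $\Sph$ are those of the round metric. For derivatives of vector valued maps on $\Sph$ we use Hilbert--Schmidt norms, which are comparable to operator norms with constants depending only on $m$.

\begin{Miniremark}\label{expansions}
Suppose $w=(u,v):\Sph\to\Real{}\times\Real{n-m-1}$ is of class $W^{2,p}$ for some $p>m$, and $q=|u|+|\nabla w|\leq c$. Let $\Sigma$ be the image of the embedding $F(\theta)=((1+u)\theta,v)$. Let $J$ be its Jacobian and $H$ its mean curvature vector, with the sign for which $H=-m\theta$ if $w=0$. In an orthonormal frame $e_i$ of $\Sph$, with subscripts denoting covariant derivatives,
\begin{gather*}
F_i=((1+u)e_i+u_i\theta,\;v_i),\qquad g_{ij}=(1+u)^2\delta_{ij}+w_i\bullet w_j,\\
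F_{ij}=\big((u_{ij}-(1+u)\delta_{ij})\theta+u_ie_j+u_je_i,\;v_{ij}\big).
\end{gather*}
Hence $g^{ij}=(1+u)^{-2}\delta_{ij}-w_i\bullet w_j+O(q^3)$ and
\begin{gather}
J=(1+u)^m+\tfrac12|\nabla w|^2+O(q^3),\label{J}\\
\operatorname{div}_\Sigma\theta=\sum_{i,j}g^{ij}e_i\bullet F_j=\frac m{1+u}-|\nabla w|^2+O(q^3).\label{div}
\end{gather}
The vector $H$ is the normal part of $\sum g^{ij}F_{ij}$. Up to errors $O(q(q+|\nabla^2w|))$, this sum equals $((\Delta u+mu-m)\theta+2\nabla u,\Delta v)$ and its tangential part equals $((2-m)\nabla u,0)$. Therefore
\begin{equation}\label{H}
H+m\theta=\big((\Delta u+mu)\theta+m\nabla u,\;\Delta v\big)+O\big(q(q+|\nabla^2w|)\big).
\end{equation}
All implied constants depend only on $m$.
\end{Miniremark}

\begin{Lemma}\label{green}
Suppose $p\in\{1,2\}$, $0<\delta<1$, $\phi\in W^{2,\infty}(\Sph)$, $\|\Delta\phi\|_\infty\leq1$ and $\|\phi\|_p+\|\Delta\phi\|_p\leq\delta^{1/p}$. Then $\|\phi\|_\infty\leq C\omega_p(\delta)$.
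\end{Lemma}

\begin{proof}
At geodesic distance $d$ from its pole, the Green function of $\Delta$ is bounded in absolute value by $Ck$. Here $k=1$ for $m=1$, $k=\log(4/d)$ for $m=2$ and $k=d^{2-m}$ for $m\geq3$; see \cite[4.13]{Aub}. Let $B$ be the geodesic ball with centre $\theta$ and radius $\delta^{1/m}$, and let $p'$ be the exponent conjugate to $p$. Then
\[
|\phi(\theta)|\leq C\delta^{1/p}+C\int_Bk+C\delta^{1/p}\|k\|_{L^{p'}(\Sph\setminus B)}.
\]
The second term is at most $C\omega_1(\delta)$, and $\omega_1\leq C\omega_2$. The norm in the third term is at most $C$ if $m<2p$, at most $C(\log(e/\delta))^{1/p}$ if $m=2p$, and at most $C\delta^{2/m-1/p}$ if $m>2p$.
\end{proof}

\begin{proof}[Proof of \ref{main} and \ref{structure}]
We already know that $\Gamma$ is compact and $\delta\geq0$. If $\delta=0$, then $\Gamma$ is a unit sphere by \ref{qualitative}. If $\delta\geq\delta_0$, the estimates of \ref{main} follow from $\diam\Gamma\leq C$. So we assume $0<\delta\leq\delta_0$, with $\delta_0=\delta_0(m)$ small. We write $o(1)$ for a quantity bounded in absolute value by a function of $m$ and $\delta$ that tends to $0$ with $\delta$.

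Choose a unit sphere $S$ that minimizes $\int_\Gamma\dist(x,S)^2\,d\Haus{m}x$. The minimum is $o(1)$ by \ref{qualitative}. By \ref{rect}\,(1) it is at least $c\min\{1,\dist(a,S)\}^{m+2}$ for each $a\in\Gamma$. Using \ref{two sided} and \eqref{dense} we find a positive number $\eta=o(1)$ with
\[
\hd(\Gamma,S)\leq\eta,\qquad\hd(E,S)\leq\eta.
\]
After an isometry $S=\Sph$. Define
\[
\xi(x)=x'/|x'|,\qquad\zeta(x)=(|x'|-1,x''),
\]
so that $|\zeta(x)|=\dist(x,\Sph)$. On $\{|x'|\geq1/2\}$ the first and second derivatives of $\xi$ and $\zeta$ have operator norms at most $C$.

\medskip
\textbf{Claim 1.} \emph{There is $w$ of class $\mathcal{C}^{1,1}$, with $\|w\|_{\mathcal{C}^1}=o(1)$ and $\|w\|_{W^{2,\infty}}\leq C$, such that the submanifold $\Sigma$ of \ref{expansions} contains $E$ and $\Tan(\Sigma,a)=T_a$ for $a\in E$.}

Let $a\in E$ and $\theta=\xi(a)$. For a unit vector $e\in\Tan(\Sph,\theta)$ there is $x\in E$ with $|x-a-\sqrt\eta\,e|\leq C\eta$. By \ref{whitney}, $|N_ae|\leq C\sqrt\eta$. So $\|P_a-\Tan(\Sph,\theta)_\natural\|=o(1)$ by \eqref{planes}. Consequently $A_a=\Der\xi(a)\circ P_a$ maps $T_a$ isomorphically onto $\Tan(\Sph,\theta)$, and $A_aA_a^*+\theta\otimes\theta$ differs from the identity of $\Real{m+1}$ by $o(1)$. Set
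\[
L_a=\Der\zeta(a)\,A_a^*\,(A_aA_a^*+\theta\otimes\theta)^{-1}.
\]
Then $L_aA_a=\Der\zeta(a)P_a$ and $\|L_a\|\leq C$. For $x\in E$, Lemma \ref{whitney} and Taylor's formula give $\|L_x-L_a\|\leq C|x-a|$ and
\begin{align*}
\xi(x)-\xi(a)&=A_a(x-a)+O(|x-a|^2),\\
\zeta(x)-\zeta(a)&=L_a(\xi(x)-\xi(a))+O(|x-a|^2).
\end{align*}
Moreover $|x-a|\leq4|\xi(x)-\xi(a)|$. For $|x-a|\leq4\eta$ this follows from the first expansion and \ref{whitney}, and otherwise from the triangle inequality.

Thus the values $\zeta(a)$ and differentials $L_a$, attached to the points $\xi(a)$, form a Whitney field of class $\mathcal{C}^{1,1}$ with norm at most $C$ on the compact set $\xi(E)\subseteq\Real{m+1}$. Whitney's extension operator is linear and its norm depends only on $m$; see \cite[VI.2, Theorem 4]{Stein}. We apply it to each component and let $w$ be the restriction of the result to $\Sph$. By linearity $\|e\bullet w\|_{W^{2,\infty}}\leq C$ for every unit vector $e$. Hence $\|w\|_{W^{2,\infty}}\leq C$, independently of $n$. Since $|w|\leq\eta$ on $\xi(E)$ and this set is $C\eta$ dense in $\Sph$, we have $\|w\|_\infty\leq C\eta$. Interpolation along great circles gives $\|\nabla w\|_\infty\leq C\sqrt\eta$. Finally, $\Sigma$ is the zero set of the submersion $\zeta-w\circ\xi$. This map vanishes at each $a\in E$, and its differential there vanishes on $T_a$.

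\medskip
\textbf{Claim 2.} $\Haus{m}(\Gamma\setminus E)+\Haus{m}(\Sigma\setminus E)\leq C\delta$.

The first term is bounded in \eqref{dense}. Fix a small $r=r(m)$ and let $a\in E$. Because $\|w\|_{\mathcal{C}^1}=o(1)$, the map $x\mapsto P_a(x-a)$ is injective on $\Sigma\cap\B(a,8r)$, and its inverse has Lipschitz constant at most $2$. As $E\subseteq\Sigma$, it sends $(\Sigma\setminus E)\cap\B(a,r)$ into the set estimated in \ref{holes}. At most $C$ balls $\B(a,r)$ with $a\in E$ are needed to cover $\Sigma$.

\medskip
\textbf{Claim 3.} \emph{The mean curvature vector of $\Sigma$ satisfies $|H|\leq m$ at $\Haus{m}$ almost every point of $E$.}

In this step $o(\cdot)$ refers to limits at a fixed point. Let $a$ be a density point of $E$ in $\Sigma$ such that $\Der F$ is differentiable at $\xi(a)$, and translate $a$ to $0$. Then there is a symmetric bilinear map $\mathbf{b}:T_a\times T_a\to T_a^\perp$, with trace $H$, such that
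\[
N_ax=\tfrac12\mathbf{b}(P_ax,P_ax)+o(|x|^2)\quad\text{for $x\in\Sigma$.}
\]
By the density assumption, for small $\tau\in T_a$ there is $x\in E$ with $|x|\leq2|\tau|$ and $|P_ax-\tau|=o(|\tau|)$. Hence $-\mathbf{b}(\tau,\tau)$ lies in the closed convex cone of vectors within angle $1/10$ of $\nu_a$, and so does $-H$. Assume $H\neq0$ and let $y=-H/|H|$. Then
\begin{equation}\label{wedge}
y\bullet z\leq-\tfrac12|N_az|\quad\text{for $z\in\Gamma$.}
\end{equation}
If $x\in E$ is close to $0$, the angle between $N_xy$ and $\nu_x$ is at most $1/2$ by \ref{whitney}. So $N_xy\bullet(z-x)\leq0$ for all $z\in\Gamma$. The same lemma gives $|P_xy|\leq C|x|$ and $|N_aP_xy|\leq\|N_aP_x\|\,|P_xy|\leq C|x|^2$.

Given $z\in\Gamma$ near $0$, choose $x\in E$ with $|x|\leq2|z|$ and $|P_a(z-x)|=o(|z|)$. Then
\[
y\bullet(z-x)\leq P_xy\bullet(z-x)=P_xy\bullet P_a(z-x)+N_aP_xy\bullet(z-x)=o(|z|^2).
\]
It follows that $y\bullet z\leq\frac12y\bullet\mathbf{b}(P_az,P_az)+o(|z|^2)$ on $\Gamma$. Together with \eqref{wedge} this shows that, for all $\epsilon,\Lambda>0$,
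\[
f(z)=(1+\epsilon)\,y\bullet z-\tfrac12y\bullet\mathbf{b}(P_az,P_az)-\epsilon|z|^2+\Lambda|N_az|^2
\]
is a test function for $\Gamma$ at $0$. For large $\Lambda$ we have $\trace_m\Der^2f(0)=|H|-2m\epsilon$. So $|H|-2m\epsilon\leq m(1+\epsilon)$, and we let $\epsilon\to0$.

\medskip
\textbf{Claim 4.} \emph{For $i=1,\dots,m+1$,}
\[
\Big|\int\theta_iu\Big|\leq C\delta+o(1)\|u\|_1,\qquad
\Big|\int v\Big|+\Big|\int\theta_iv\Big|\leq C\delta+o(1)\|v\|_1.
\]

The gradient of $\frac12\dist(x,\Sph)^2$ is $x-\xi(x)=((|x'|-1)\xi(x),x'')$. For a Killing field $Y$ of $\Real{n}$ we have $(x-\xi(x))\bullet Y(x)=(x-\xi(x))\bullet Y(\xi(x))$, and the integral of this function over $\Gamma$ vanishes by the choice of $S$. Taking translations, and rotations that mix $x'$ with $x''$, we find that
\[
(|x'|-1)\xi_i(x),\qquad x'',\qquad\xi_i(x)x''
\]
have integral zero over $\Gamma$. By Claim 2 their integrals over $\Sigma$ have length at most $C\delta$. These integrals are $\int\theta_iuJ$, $\int vJ$ and $\int\theta_ivJ$, and $J=1+o(1)$.

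\medskip
\textbf{Claim 5.} $\|w\|_{W^{2,2}}^2\leq C\delta$ \emph{and} $\|u\|_1+\|\Delta u\|_1\leq C\delta$.

Let $Q=\|w\|^2_{W^{2,2}}$ and
\[
G=\theta\bullet(H+m\theta)=\frac1{2m}\big(|H+m\theta|^2+m^2-|H|^2\big).
\]
Since $|H|\leq C$, Claims 2 and 3 give $\int(|H|^2-m^2)_+J\leq C\delta$. Hence
\begin{equation}\label{sign}
\int|H+m\theta|^2J\leq2m\int GJ+C\delta,\qquad\int|G|J\leq\int GJ+C\delta.
\end{equation}
The divergence theorem on $\Sigma$, together with \eqref{J} and \eqref{div}, gives
\begin{equation}\label{first variation}
\int GJ=\int(m-\operatorname{div}_\Sigma\theta)J=\int\big(mu+m(m-1)u^2+|\nabla w|^2+O(q^3)\big).
\end{equation}
By Claim 2 we have $\Haus{m}(\Sigma)\leq\sigma_m+C\delta$, that is,
\begin{equation}\label{area}
\int\big(mu+\tfrac12m(m-1)u^2+\tfrac12|\nabla w|^2+O(q^3)\big)\leq C\delta.
\end{equation}
Subtracting,
\begin{equation}\label{G}
\int GJ\leq C\delta+\frac12\int\big(m(m-1)u^2+|\nabla w|^2\big)+o(1)Q.
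\end{equation}
On the other hand, \eqref{H} shows that
\[
\int|H+m\theta|^2J=\int\big((\Delta u+mu)^2+m^2|\nabla u|^2+|\Delta v|^2\big)+o(1)Q.
\]
Combining this with \eqref{sign} and \eqref{G} we obtain
\begin{multline}\label{form}
\int\big((\Delta u+mu)^2+m(m-1)(|\nabla u|^2-mu^2)\big)\\
+\int\big(|\Delta v|^2-m|\nabla v|^2\big)\leq C\delta+o(1)Q.
\end{multline}
Expand $w$ in spherical harmonics. In degree at least $2$ the eigenvalue $\lambda$ of $-\Delta$ is at least $2m+2$. The two quadratic forms in \eqref{form} then have coefficients
\[
(\lambda-m)^2+m(m-1)(\lambda-m)\geq\lambda^2/4,\qquad\lambda(\lambda-m)\geq\lambda^2/2.
\]
If $w_0$ is the part of $w$ of degree at most $1$, it follows that $Q\leq C\delta+o(1)Q+C\|w_0\|_2^2$. Now \eqref{area} bounds $\int u$ from above, and \eqref{first variation} with $\int GJ\geq-C\delta$ bounds it from below. This gives $|\int u|\leq C\delta+C\int q^2\leq C\delta+o(1)Q^{1/2}$. With Claim 4 we get $\|w_0\|_2\leq C\delta+o(1)Q^{1/2}$. Therefore $Q\leq C\delta$.

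Returning to \eqref{sign} and \eqref{G} we find $\|G\|_1\leq C\delta$, and \eqref{H} gives $\|\Delta u+mu\|_1\leq\|G\|_1+CQ\leq C\delta$. On functions orthogonal to the linear ones, $(\Delta+m)^{-1}$ is bounded in $L^\infty$ by elliptic regularity, hence in $L^1$ by duality. With Claim 4 this yields $\|u\|_1\leq C\delta+o(1)\|u\|_1$. Claim 5 follows, and \ref{structure} is a consequence of Claims 1, 2 and 5.

\medskip
\textbf{Conclusion.} Apply \ref{green} to $u/C$ with $p=1$, and to $e\bullet v/C$ with $p=2$ for unit vectors $e$. We obtain
\[
\|u\|_\infty\leq C\omega_1(\delta),\qquad\|v\|_\infty\leq C\omega_2(\delta).
\]
The functions $\pm(|x'|-1)-\|u\|_\infty$ and $e\bullet x''-\|v\|_\infty$ are non-positive on $\Sigma$. So each of them is positive only on a part of $\Gamma$ of measure at most $C\delta$. By \ref{small} they are at most $C\delta^{2/m}$ on $\Gamma$. Since $\delta^{2/m}\leq\omega_1(\delta)\leq C\omega_2(\delta)$,
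\[
\big||x'|-1\big|\leq C\omega_1(\delta),\qquad|x''|\leq C\omega_2(\delta)\quad\text{for $x\in\Gamma$.}
\]
Corollary \ref{two sided} turns these bounds into the stated bounds for the Hausdorff distance; when $n=m+1$ the variable $x''$ is absent.
\end{proof}

\begin{Remark}\label{not manifold}
One cannot achieve $\Gamma=\Sigma$ in \ref{structure}. Let $\chi\geq0$ be a smooth function on $\Sph$ that is positive exactly on a small cap, and let $S'=\{(1+\epsilon\chi(\theta))\theta:\theta\in\Sph\}$. A union of two $(m,h)$ sets is an $(m,h)$ set. Hence a dilation of $\Sph\cup S'$, by a factor that tends to $1$ as $\epsilon\to0$, is an $(m,m)$ set. Its deficit can be made arbitrarily small, and it branches along the boundary of the cap.
\end{Remark}

\begin{Remark}
Consider a sequence of $m$ dimensional varifolds in $\Real{n}$ with mean curvature at most $m$ and with boundary measures that are uniformly bounded on compact sets. Its area-blow-up set $Z$ is an $(m,m)$ set by \cite[2.6]{White}. It is shown in \cite[4.4]{San} that $Z$ is empty if it lies in a compact set of measure less than $\sigma_m$. Theorem \ref{main} reaches up to twice this threshold: if $\Haus{m}(Z)\leq(1+\delta)\sigma_m$ with $0\leq\delta<1$, then $Z$ is empty or within Hausdorff distance $C\omega_2(\delta)$ of a unit sphere.
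\end{Remark}

\section{Optimality of the rates}

We construct the examples in $\Real{m+2}\subseteq\Real{n}$, so that $v$ is real valued. If $n=m+1$, all second components below are omitted. Let $\iota$ exchange the first two coordinates of $\Real{m+1}$. Call a pair $f=(f_1,f_2)$ of functions on $\Sph$ \emph{symmetric} if both are even, $f_1\circ\iota=f_1$ and $f_2\circ\iota=-f_2$. The kernel of the self-adjoint operator
\[
L(u,v)=(\Delta u+mu,\Delta v)
\]
contains no non-zero symmetric pair. So $L$ is an isomorphism from the symmetric pairs in $W^{2,p}$ onto those in $L^p$, for $1<p<\infty$. Let $s=4m/7$ if $m\geq2$ and $s=2$ if $m=1$. Then $s>\max\{1,m/2\}$.

\begin{Lemma}\label{examples}
Suppose $f$ is smooth and symmetric, $\|f\|_{2m}\leq c$ and $(m-f_1)^2+f_2^2\leq m^2$. Then there is a smooth embedded $m$ sphere $\Sigma\subseteq\Real{n}$, with $|H|\leq m$ and deficit at most $C\int f_1$, such that every unit sphere $S$ satisfies
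\[
\hd(\Sigma,S)\geq c\,\|L^{-1}f\|_\infty-C\|f\|_{2m}\|f\|_s.
\]
\end{Lemma}

\begin{proof}
For $w$ as in \ref{expansions}, let $\nu_1,\nu_2$ be the orthonormal frame obtained by the Gram--Schmidt process from the parts of $(\theta,0)$ and $(0,1)$ normal to $\Sigma$. Then $\theta\bullet\nu_1=1+O(q^2)$ and $\theta\bullet\nu_2=0$. By \eqref{H},
\begin{equation}\label{M}
\mathscr{M}(w):=(H\bullet\nu_1+m,\;H\bullet\nu_2)=Lw+O\big(q(q+|\nabla^2w|)\big).
\end{equation}
The operator $\mathscr{M}$ is quasilinear and elliptic, and it preserves symmetry. Since $W^{2,2m}\subseteq\mathcal{C}^1$, it is a smooth map from a neighbourhood of $0$ in $W^{2,2m}$ to $L^{2m}$. The inverse function theorem gives a symmetric $w$ with $\mathscr{M}(w)=f$ and $\|w\|_{\mathcal{C}^1}\leq C\|f\|_{2m}$. It is smooth by elliptic regularity, and $|H|^2=(m-f_1)^2+f_2^2\leq m^2$.

Absorbing the error term in \eqref{M} we get $\|w\|_{W^{2,p}}\leq C\|f\|_p$ for $p=2$ and $p=s$. As $W^{2,s}\subseteq L^\infty$,
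\[
\|w-L^{-1}f\|_\infty\leq C\|Lw-f\|_s\leq C\|f\|_{2m}\|f\|_s.
\]
Integrating the first component of \eqref{M} gives $m\int u\leq\int f_1+C\|f\|_2^2$. The hypothesis on $f$ means $|f|^2\leq2mf_1$. So the deficit is at most $C\int f_1$, by \eqref{J}.

It remains to show that $\|w\|_\infty\leq Cd$, where $d=\hd(\Sigma,S)$. Let $S$ have centre $a$ and lie in $a+T$, with $T\in\Gr(n,m+1)$. Its support function is $e\mapsto a\bullet e+|T_\natural e|$. Comparing odd parts of support functions, we see that the distance between the centres of two unit spheres is at most their Hausdorff distance. The set $\Sigma$ is invariant under $(x',x'')\mapsto(-x',x'')$ and $(x',x'')\mapsto(\iota x',-x'')$. Each of these maps therefore moves $a$ by at most $2d$, so $|a'|\leq d$ and $|a''|\leq d$. Furthermore $F(\theta)-F(-\theta)=(2(1+u)\theta,0)$ is within $2d$ of $T$ for each $\theta$. By \eqref{planes}, $\|T_\natural-(\Real{m+1}\times\{0\})_\natural\|\leq2d$. Hence $\hd(S,\Sph)\leq Cd$, and $\|w\|_\infty=\sup_{x\in\Sigma}\dist(x,\Sph)\leq Cd$.
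\end{proof}

\begin{proof}[Proof of \ref{optimal}]
For $i=1,2$ and small $\rho>0$ let
\[
\ell_i=1-\theta_i^2,\qquad\varphi_i=\exp(-\ell_i/\rho^2),\qquad\psi_i=\log\frac2{\rho^2+\ell_i}.
\]
The function $\ell_i$ is comparable to the squared distance from the two points where $\theta_i=\pm1$. It satisfies $|\nabla\ell_i|^2=4\ell_i(1-\ell_i)$ and $\Delta\ell_i=2m-(2m+2)\ell_i$. Therefore
\[
|\Delta\varphi_i|\leq C\rho^{-2}\varphi_i^{1/2},\qquad|\Delta\psi_i|\leq C(\rho^2+\ell_i)^{-1}.
\]

\emph{Suppose $n\geq m+2$.} Let $f_2=\Delta v_0$ and $f_1=m-(m^2-f_2^2)^{1/2}\leq f_2^2$. The function $v_0$ is given in the table below, and $\kappa=\kappa(m)>0$ is so small that $|f_2|\leq1/2$. The other entries hold up to constant factors.
\[
\begin{array}{c|c|c|c|c}
&v_0&\|v_0\|_\infty\geq&\int f_1\leq&\|f\|_{2m}\|f\|_s\leq\\ \hline
m\leq3&\kappa\rho(\ell_1-\ell_2)&\rho&\rho^2&\rho^2\\
m=4&\kappa\rho^2(\psi_1-\psi_2)&\rho^2\log(1/\rho)&\rho^4\log(1/\rho)&\rho^{1/2}\rho^{7/4}\\
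m\geq5&\kappa\rho^2(\varphi_1-\varphi_2)&\rho^2&\rho^m&\rho^{1/2}\rho^{7/4}
\end{array}
\]
The second component of $L^{-1}f$ is $v_0$, and the last column is negligible against $\|v_0\|_\infty$ as $\rho\to0$. Since $\omega_2$ is increasing, \ref{examples} yields spheres $\Sigma$ with deficits $\delta\to0$ and $\hd(\Sigma,S)\geq c\|v_0\|_\infty\geq c\,\omega_2(\delta)$.

\emph{Suppose $n=m+1$.} If $m=1$, take circles of radius $1+\delta$. If $m\geq2$, take $f=f_1=\varphi_1+\varphi_2$. Then $\int f_1\leq C\rho^m$ and $\|f\|_{2m}\|f\|_s\leq C\rho^{9/4}$. For every smooth $\chi$,
\[
\int f_1\chi\leq\|L^{-1}f\|_\infty\|\Delta\chi+m\chi\|_1.
\]
The choice $\chi=\varphi_1$ gives $\|L^{-1}f\|_\infty\geq c\rho^2$. If $m=2$ we choose $\chi=\psi_1$ instead. In this case
\[
-\Delta\psi_1=\frac{4\rho^2-6\rho^2\ell_1-2\ell_1^2}{(\rho^2+\ell_1)^2},
\]
so $\|\Delta\psi_1+2\psi_1\|_1\leq C$ and $\|L^{-1}f\|_\infty\geq c\rho^2\log(1/\rho)$. Lemma \ref{examples} now yields $\hd(\Sigma,S)\geq c\,\omega_1(\delta)$.

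In all cases $\Sigma$ is not a unit sphere, so its deficit is positive by \ref{known}.
\end{proof}

\end{document}
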